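\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newtheoremstyle{break}{}{}{\itshape}{}{\bfseries}{.}{\newline}{}
\theoremstyle{break}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\EGP}{\mathcal{E}_{GP}^{a,b}}

\title{A short derivation of the dipolar Gross--Pitaevskii energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Triay's theorem on trapped bosons in $\R^3$ with a classically stable pair potential $N^{3\beta-1}w(N^\beta x)$ having a dipolar tail. The theorem says that the ground state energy per particle and the ground states converge to their Gross--Pitaevskii counterparts. Magnetic fields are allowed. The proof works for all $0<\beta<1/2$, which contains the original range $0<\beta<1/3+s/(45+42s)$. It rests on one inequality, valid for every wave function, which is obtained by revealing the positions of the particles one at a time. It needs no second moment estimate, no quantitative de Finetti theorem and no bootstrap.
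\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Condensates of atoms with a large magnetic moment have been available in the laboratory since 2005 \cite{Gri05,Lah09}. They are usually modelled by a Gross--Pitaevskii (GP) functional, and one would like to deduce this model from the Schr\"odinger Hamiltonian of the atoms. For repulsive short range forces this was done in \cite{LSY00,LS06,NRS16}. Dipolar forces are harder to treat. Their potential is not integrable at infinity, and it is attractive in some directions, so that a collapse of the gas has to be excluded.

The functional in question is
\begin{equation}\label{GP}
\EGP(u)=\langle u,hu\rangle+\frac a2\int_{\R^3}|u|^4+\frac b2\int_{\R^3}(K\star|u|^2)|u|^2,
\qquad h=-(\nabla+iA)^2+V .
\end{equation}
Here $V$ is the trap, $A$ is a vector potential, and $K(x)=\Omega(x/|x|)|x|^{-3}$, where $\Omega$ has mean zero on the unit sphere. The convolution is a principal value. Dipoles aligned with the third axis correspond to $\Omega(\omega)=1-3\omega_3^2$. The Hamiltonian of the atoms is
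\begin{equation}\label{HN}
H_N=\sum_{j=1}^Nh_j+\frac1{N-1}\sum_{1\le i<j\le N}w_N(x_i-x_j),\qquad w_N(x)=N^{3\beta}w(N^\beta x),
\end{equation}
on the bosonic space $\bigotimes_s^NL^2(\R^3)$, where $w$ behaves like $bK$ at infinity. The two numbers to be compared are
\[
\boxed{\,e_N=\frac1N\inf_{\|\Psi\|_{L^2}=1}\langle\Psi,H_N\Psi\rangle,\qquad e_{GP}(a,b)=\inf_{\|u\|_{L^2}=1}\EGP(u).\,}
\]

Triay \cite{Tri18} proved that $e_N\to e_{GP}(a,b)$ if $w$ is classically stable, $V$ grows at least like $|x|^s$, and
\begin{equation}\label{old_range}
0<\beta<\frac13+\frac{s}{45+42s}.
\end{equation}
The difficult part of this range is $\beta>1/3$, where classical stability only gives $e_N\ge-CN^{3\beta-1}$. His proof builds on \cite{LNR16,NRS16,LNR17}. The ground state is projected on the low energy modes of $h$, these modes are counted, and a quantitative de Finetti theorem is applied. The projection error is controlled by two-body operator inequalities and by a second moment estimate drawn from the Schr\"odinger equation. The resulting bound involves the unknown energy, so it has to be iterated.

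Later works use the de Finetti theorem of Brand\~ao and Harrow \cite{BH17}. With it, Rougerie \cite{Rou20} gave a variational proof for short range potentials $w\ge0$ and $\beta<1/6$. Nam and Rougerie \cite{NR20} streamlined the two-dimensional argument, keeping the projection, the moment estimate and the iteration, and remarked that their method reaches $\beta<9/26$ in three dimensions. Junge and Visconti \cite{JV24} treated every $\beta>0$ in two dimensions by a multiscale decomposition. They point out that its direct adaptation to three dimensions is limited to $\beta<1/3$.

In this article we prove that
\[
\boxed{\,\lim_{N\to\infty}e_N=e_{GP}(a,b)\quad\text{for all }0<\beta<\tfrac12\,}
\]
by a more direct argument. Draw positions $X_1,\dots,X_N$ with law $|\Psi|^2$, let $\rho_j$ be the density of $X_j$ given $X_1,\dots,X_{j-1}$, and write
\begin{equation}\label{decomp}
\frac1N\sum_{j=1}^N\delta_{X_j}=\frac1N\sum_{j=1}^N\rho_j+\frac1N\sum_{j=1}^N(\delta_{X_j}-\rho_j).
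\end{equation}
The first term on the right is a probability density, so its interaction energy is non-negative, and its regularity is controlled by the kinetic energy. The second is an average of martingale differences. These are orthogonal, so their mutual interactions vanish in expectation. What remains is essentially a cross term, which is a small fraction of the kinetic energy when $\beta<1/2$.

The decomposition \eqref{decomp} is not new. It is standard in the theory of large deviations \cite{DE97}. Wang, Zhao and Zhu \cite[Section 4]{WZZ26} combined it with martingale concentration and Fisher information bounds to prove regularity of the limits of empirical measures of interacting diffusions, and theirs is the closest technique known to us. Conditioning on some of the particles is also the idea behind \cite{BH17}, and the interaction is treated one Fourier mode at a time in \cite{Rou20,NR20}. What we add is the estimate \eqref{key} on the pair interaction. Its error is \emph{linear} in the kinetic energy and can therefore be absorbed at once.

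Section \ref{sec_results} contains the statements and Section \ref{sec_proof} their proof. The classical computation of the Fourier transform of $K$ is recalled in Appendix \ref{app}.

\section{Main results}\label{sec_results}

We write $\widehat f(k)=\int f(x)e^{-2\pi ik\cdot x}dx$, $\langle k\rangle=(1+|k|^2)^{1/2}$ and $\|f\|_{H^\sigma}=\|\langle k\rangle^\sigma\widehat f\|_{L^2}$. All potentials are real.

\subsection{The dipolar functional in Fourier variables}

\begin{lem}[Fourier transform of $K$]\label{lem_K}
Let $\Omega\in L^2(\Sp)$ be even with $\int_{\Sp}\Omega=0$, and let $K(x)=\Omega(x/|x|)|x|^{-3}$. The function
\[
\widehat K(k):=\int_{\Sp}\Omega(\omega)\log\frac{|k|}{|k\cdot\omega|}\,d\omega,\qquad k\ne0,
\]
is even, continuous and homogeneous of degree zero, and it has mean zero on $\Sp$. There is a bounded function $F$ with $|F(k)-\widehat K(k)|\le C|k|^2$ such that, for every $\varepsilon>0$, the Fourier transform of $\one_{|x|>\varepsilon}K\in L^2(\R^3)$ is $F(\varepsilon k)$.
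\end{lem}

By Plancherel's theorem, for $f\in L^1\cap L^2$ the principal value $K\star f=\lim_{\varepsilon\to0}(\one_{|x|>\varepsilon}K)\star f$ exists in $L^2$ and has Fourier transform $\widehat K\widehat f$. Hence
\begin{equation}\label{GP_Fourier}
\EGP(u)=\langle u,hu\rangle+\frac12D_\infty(|u|^2),\qquad D_\infty(f):=\int_{\R^3}m\,|\widehat f|^2,\qquad m:=a+b\widehat K .
\end{equation}

\subsection{Convergence of the energy and of the states}

\begin{theo}[Convergence of the energy]\label{theo_energy}
Assume that $A\in L^2_{\rm loc}(\R^3,\R^3)$ and $0\le V\in L^1_{\rm loc}(\R^3)$ obey
\begin{equation}\label{hyp_V}
V(x)\ge C^{-1}\big(|A(x)|^2+|x|^s\big)-C
\end{equation}
for some $s,C>0$. Let $K$ be as in Lemma \ref{lem_K}, and let
\[
w=w_0+b\,\one_{|x|>R}K,\qquad w_0\in L^1(\R^3)\cap L^2(\R^3),\qquad a=\int_{\R^3}w_0,
\]
with $b\in\R$ and $R>0$. Suppose that $w$ is classically stable:
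\begin{equation}\label{hyp_stab}
\sum_{1\le i<j\le n}w(x_i-x_j)\ge-Cn\qquad\text{for all }n\ge2\text{ and }x_1,\dots,x_n\in\R^3 .
\end{equation}
Then, for every $0<\beta<1/2$,
\[
\boxed{\,\lim_{N\to\infty}e_N=e_{GP}(a,b).\,}
\]
Moreover $a+b\widehat K\ge0$. Equivalently,
\begin{equation}\label{admissible}
a\ge b\,(\inf\widehat K)_-\quad\text{if }b\ge0,\qquad a\ge-b\,(\sup\widehat K)_+\quad\text{if }b\le0 .
\end{equation}
\end{theo}

The operators are defined through their quadratic forms, the form domain of $h$ being $\{u\in H^1:\int V|u|^2<\infty\}$. From \eqref{hyp_V} and $|\nabla u|\le|(\nabla+iA)u|+|Au|$ we get
\begin{equation}\label{coercive}
1-\Delta+|x|^s\le C(1+h),
\end{equation}
so $h$ has compact resolvent. The reduced density matrices of $\Psi$ are denoted by $\gamma_\Psi^{(n)}=\tr_{n+1\to N}|\Psi\rangle\langle\Psi|$.

\begin{theo}[Convergence of states]\label{theo_states}
In the setting of Theorem \ref{theo_energy}, let $\Psi_N$ be normalized bosonic states with $\langle\Psi_N,H_N\Psi_N\rangle=Ne_N+o(N)$, for instance ground states. There are a subsequence and a Borel probability measure $\mu$, concentrated on the minimizers of $\EGP$, such that
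\begin{equation}\label{cv_states}
\gamma^{(n)}_{\Psi_N}\longrightarrow\int|u^{\otimes n}\rangle\langle u^{\otimes n}|\,d\mu(u)\quad\text{in trace norm, for every }n\ge1 .
\end{equation}
If the minimizer is unique up to a phase, the whole sequence converges.
\end{theo}

The hypotheses on $A$, $V$, $K$ and $w$ are those of \cite{Tri18}. The right side of \eqref{old_range} is less than $5/14$, so that range is covered for every $s$. As in \cite{Tri18}, the value $\beta=0$ is a different problem, whose limit is the Hartree energy \cite{LNR14}. We do not claim that $1/2$ is optimal.

Apart from textbook inequalities, the proof uses only the qualitative quantum de Finetti theorem (Theorem \ref{theo_deF} below). It enters after stability has been proved, to identify the limit. When $A=0$, Theorem \ref{theo_energy} does not need it at all, see Remark \ref{rem_A0}.

\section{Proof of Theorems \ref{theo_energy} and \ref{theo_states}}\label{sec_proof}

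\subsection{Preliminaries}

For a probability density $f\in L^2(\R^3)$, the Hartree interaction is
\[
D_N(f):=\iint w_N(x-y)f(x)f(y)\,dx\,dy=\int_{\R^3}\widehat w(N^{-\beta}k)|\widehat f(k)|^2dk .
\]
Both integrals converge absolutely because $w\in L^2$.

\begin{lem}[The Hartree interaction]\label{lem_D}
The function $\widehat w$ is bounded, and $m\ge0$. There is a sequence $\delta_N\to0$ such that, for every probability density $f\in H^\beta(\R^3)$,
\begin{equation}\label{D_prop}
D_N(f)\ge0\qquad\text{and}\qquad|D_N(f)-D_\infty(f)|\le\delta_N\|f\|_{H^\beta}^2 .
\end{equation}
\end{lem}

\begin{proof}
These arguments are standard, compare \cite{LNR16,Tri18}. Rescaling \eqref{hyp_stab} and integrating against $f^{\otimes n}$ gives $\binom n2D_N(f)\ge-CN^{3\beta}n$. Letting $n\to\infty$ yields $D_N(f)\ge0$.

By Lemma \ref{lem_K}, $\widehat w(k)=\widehat{w_0}(k)+bF(Rk)$. Thus $\widehat w$ is bounded and $\widehat w(k)-m(k)\to0$ as $k\to0$. Since $m$ is bounded and homogeneous of degree zero,
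\[
\delta_N:=\sup_{k\neq0}\,\langle k\rangle^{-2\beta}\big|\widehat w(N^{-\beta}k)-m(k)\big|\longrightarrow0 .
\]
This proves \eqref{D_prop}, which in turn implies $D_\infty(f)\ge0$.

Given $e\in\Sp$, split $k=k_\parallel+k_\perp$ along $e$ and $e^\perp$. Let $f_\varepsilon$ be the centered Gaussian density with $|\widehat{f_\varepsilon}(k)|^2=\exp(-\pi|k_\parallel|^2-\pi|k_\perp|^2/\varepsilon^2)$. As $m$ is even, homogeneous and continuous away from $0$,
\[
0\le\varepsilon^{-2}D_\infty(f_\varepsilon)=\int_{\R^3}m(k_\parallel+\varepsilon k_\perp)e^{-\pi|k|^2}dk\underset{\varepsilon\to0}{\longrightarrow}m(e).\qedhere
\]
\end{proof}

Since $\widehat K$ has mean zero on $\Sp$, we have $\inf\widehat K\le0\le\sup\widehat K$. So $m\ge0$ is the same as \eqref{admissible}.

\begin{lem}[A Sobolev inequality for densities]\label{lem_Sob}
Let $0<\sigma<1/2$ and $p=4/(3+2\sigma)$, so that $1<p<2$. Every probability density $f$ on $\R^3$ with $\sqrt f\in H^1$ satisfies
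\[
\|f\|_{H^\sigma}^p\le C_\sigma\big(1+\|\nabla\sqrt f\|_{L^2}^2\big).
\]
\end{lem}

\begin{proof}
Put $\tau=1+\|\nabla\sqrt f\|_{L^2}^2$. The inequalities of Hausdorff--Young, H\"older and Sobolev give
\[
\|k\widehat f\|_{L^3}\le C\|\nabla f\|_{L^{3/2}}\le C\|\sqrt f\|_{L^6}\|\nabla\sqrt f\|_{L^2}\le C\tau .
\]
Let $L\ge1$. We use $|\widehat f|\le1$ for $|k|\le L$ and H\"older's inequality for $|k|>L$:
\[
\|f\|_{H^\sigma}^2\le CL^{3+2\sigma}+C\tau^2\Big(\int_{|k|>L}|k|^{6\sigma-6}dk\Big)^{1/3}\le C_\sigma\big(L^{3+2\sigma}+\tau^2L^{2\sigma-1}\big).
\]
For $L=\sqrt\tau$ both terms in the last bracket equal $\tau^{2/p}$.
\end{proof}

\subsection{From the many-body interaction to the Hartree interaction}

\subsubsection{Revealing the particles one at a time}

Let $N\ge2$ and let $\Psi\in H^1(\R^{3N})$ be symmetric and normalized. Let $(X_1,\dots,X_N)$ be a random vector with density $|\Psi|^2$, and write $\mathbb P$ and $\E$ for probability and expectation. Denote by $P_j$ the density of $(X_1,\dots,X_j)$, with $P_0=1$, and by $g$ the density of $X_1-X_2$, which is even. We define the random probability densities
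\[
\rho_j(y)=\frac{P_j(X_1,\dots,X_{j-1},y)}{P_{j-1}(X_1,\dots,X_{j-1})},\qquad\rho=\frac1N\sum_{j=1}^N\rho_j .
\]
The denominators are almost surely positive and finite.

\begin{prop}[Reduction to the Hartree interaction]\label{prop_key}
Let $0<\sigma<1/2$ and $T=1+\|\nabla_{x_1}\Psi\|_{L^2}^2$. There is a constant $C$, depending only on $\sigma$, such that for every real $v\in L^2(\R^3)$
\begin{equation}\label{key}
\boxed{\,\Big|\langle\Psi,v(x_1-x_2)\Psi\rangle-\E\int_{\R^3}(v\star\rho)\rho\,\Big|\le\frac{C\,T}{\sqrt N}\,\|v\|_{H^{-\sigma}}.\,}
\end{equation}
In addition,
\begin{equation}\label{key_bis}
\E\|\rho\|_{H^\sigma}\le CT\qquad\text{and}\qquad\sup_{k\in\R^3}\big|\widehat g(k)-\E|\widehat\rho(k)|^2\big|\le\frac C{\sqrt N}.
\end{equation}
\end{prop}

We shall use the Azuma--Hoeffding inequality \cite{Hoe63,Azu67}: real martingale differences $Y_1,\dots,Y_N$ with $|Y_j|\le2$ satisfy $\mathbb P(|\sum_jY_j|\ge\lambda\sqrt N)\le2e^{-\lambda^2/8}$ for all $\lambda>0$.

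\begin{proof}
Let $p\in(1,2)$ be as in Lemma \ref{lem_Sob}, and let $p'<\infty$ be the conjugate exponent.

\smallskip
\noindent\emph{Step 1. The conditional densities are regular.}
The Cauchy--Schwarz inequality applied to $\nabla_{x_j}P_j=2\re\int\overline\Psi\,\nabla_{x_j}\Psi\,dx_{j+1}\cdots dx_N$ gives, as in \cite{HO77},
\[
\E\|\nabla\sqrt{\rho_j}\|_{L^2}^2=\int_{\R^{3j}}\big|\nabla_{x_j}\sqrt{P_j}\big|^2\le\|\nabla_{x_j}\Psi\|_{L^2}^2=T-1 .
\]
By Lemma \ref{lem_Sob},
\begin{equation}\label{reg}
\big(\E\|\rho_j\|_{H^\sigma}^p\big)^{1/p}\le CT^{1/p}\le CT .
\end{equation}
The first bound in \eqref{key_bis} follows by the triangle inequality.

\smallskip
\noindent\emph{Step 2. One Fourier mode.}
Fix $k\in\R^3$ and set
\[
z_j=e^{-2\pi ik\cdot X_j},\qquad r_j=\widehat{\rho_j}(k)=\E[z_j\mid X_1,\dots,X_{j-1}],\qquad\xi_j=z_j-r_j .
\]
Let $r=\frac1N\sum_jr_j=\widehat\rho(k)$ and $\xi=\frac1N\sum_j\xi_j$. By symmetry, $\E[z_i\overline{z_j}]=\widehat g(k)$ whenever $i\ne j$. The $\xi_j$ are martingale differences, hence orthogonal, and $\E|\xi_j|^2=1-\E|r_j|^2$. Therefore
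\[
\E|r+\xi|^2=\frac1N+\frac{N-1}N\,\widehat g(k),\qquad\E|\xi|^2=\frac1N-\frac1{N^2}\sum_{j=1}^N\E|r_j|^2 .
\]
We subtract the second identity from the first. The two terms $1/N$ cancel, and the quantity $\theta(k):=\widehat g(k)-\E|\widehat\rho(k)|^2$ satisfies
\begin{equation}\label{identity}
\frac{N-1}N\,\theta(k)=2\re\E[\,\overline r\,\xi\,]-\frac1N\,\E\Big[\frac1N\sum_{j=1}^N|r_j|^2-|r|^2\Big].
\end{equation}
Since $|r_j|\le1$, the last bracket lies between $0$ and $\frac1N\sum_j|r_j|$. Since $|\xi_j|\le2$, the Azuma--Hoeffding inequality for the real and imaginary parts gives $(\E|\xi|^{p'})^{1/p'}\le CN^{-1/2}$. H\"older's inequality in \eqref{identity} now yields
\begin{equation}\label{pointwise}
|\theta(k)|\le\frac C{\sqrt N}\cdot\frac1N\sum_{j=1}^N\big(\E|\widehat{\rho_j}(k)|^p\big)^{1/p}.
\end{equation}
In particular, the second bound in \eqref{key_bis} holds.

\smallskip
\noindent\emph{Step 3. Integration over the modes.}
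By Minkowski's inequality in $L^{2/p}(\R^3)$,
\[
\Big\|\langle k\rangle^\sigma\big(\E|\widehat{\rho_j}|^p\big)^{1/p}\Big\|_{L^2}^p
=\Big\|\E\big[\langle k\rangle^{\sigma p}|\widehat{\rho_j}|^p\big]\Big\|_{L^{2/p}}
\le\E\|\rho_j\|_{H^\sigma}^p .
\]
With \eqref{reg} and \eqref{pointwise}, this gives $\|\langle k\rangle^\sigma\theta\|_{L^2}\le CTN^{-1/2}$. The function $\E|\widehat\rho|^2\le\E|\widehat\rho|$ is in $L^2$ by \eqref{key_bis}, so $g$ is in $L^2$ as well. The theorems of Plancherel and Fubini then give
\[
\langle\Psi,v(x_1-x_2)\Psi\rangle-\E\int(v\star\rho)\rho=\int\widehat v\,\widehat g-\int\widehat v\;\E|\widehat\rho|^2=\int\widehat v\,\theta,
\]
and \eqref{key} follows from the Cauchy--Schwarz inequality.
\end{proof}

The cancellation in Step 2 is what lets us pass $\beta=1/3$. Integrated against $\widehat{w_N}$, a leftover term $1/N$ would produce the self-energy $N^{3\beta-1}w(0)$.

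\subsubsection{Stability of the second kind}

We apply Proposition \ref{prop_key} with $v=w_N$ and $\sigma=\beta$. Since $\widehat w\in L^2\cap L^\infty$,
\[
\|w_N\|_{H^{-\beta}}^2\le\int_{\R^3}\frac{|\widehat w(N^{-\beta}k)|^2}{|k|^{2\beta}}\,dk=CN^{\beta(3-2\beta)}=CN^{1-2\kappa},
\qquad\kappa:=(1-\beta)\big(\tfrac12-\beta\big)>0 .
\]
By \eqref{coercive} we have $T\le C(1+\tr h\gamma_\Psi^{(1)})$. Thus every normalized $\Psi$ in the form domain of $H_N$ satisfies
\begin{align}
\frac{\langle\Psi,H_N\Psi\rangle}N&=\tr h\gamma_\Psi^{(1)}+\frac12\langle\Psi,w_N(x_1-x_2)\Psi\rangle\notag\\
&\ge\tr h\gamma_\Psi^{(1)}+\frac12\,\E D_N(\rho)-CN^{-\kappa}\big(1+\tr h\gamma_\Psi^{(1)}\big).\label{lower}
\end{align}
As $D_N(\rho)\ge0$, we conclude that for $N$ large enough, independently of $\Psi$,
\begin{equation}\label{stability}
\frac{\langle\Psi,H_N\Psi\rangle}N\ge\frac12\tr h\gamma_\Psi^{(1)}-\frac12 .
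\end{equation}

\subsection{From the Hartree interaction to the Gross--Pitaevskii energy}

The rest is a compactness argument of the kind used in \cite{LNR14,LNR16}. We need the following theorem of St{\o}rmer \cite{Sto69} and Hudson and Moody \cite{HM76}, in the form given in \cite[Theorem 2.1]{LNR14}.

\begin{theo}[Quantum de Finetti]\label{theo_deF}
For $n\ge1$, let $\gamma^{(n)}\ge0$ be an operator of trace one on $\bigotimes_s^nL^2(\R^3)$, and suppose that $\tr_{n+1}\gamma^{(n+1)}=\gamma^{(n)}$ for all $n$. Then there is a Borel probability measure $\mu$ on the unit sphere of $L^2(\R^3)$ such that $\gamma^{(n)}=\int|u^{\otimes n}\rangle\langle u^{\otimes n}|\,d\mu(u)$ for all $n$.
\end{theo}

\subsubsection*{Upper bound}
Let $u$ be normalized and in the form domain of $h$. The trial state $u^{\otimes N}$ gives $e_N\le\langle u,hu\rangle+\frac12D_N(|u|^2)$, and the right side tends to $\EGP(u)$ by Lemmas \ref{lem_D} and \ref{lem_Sob}. Hence
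\begin{equation}\label{upper}
\limsup_{N\to\infty}e_N\le e_{GP}(a,b).
\end{equation}

\subsubsection*{Compactness}
Let $(\Psi_N)$ be as in Theorem \ref{theo_states}. From now on, $\rho$, $g$, $\mathbb P$ and $\E$ refer to $\Psi_N$. By \eqref{stability} and \eqref{upper}, $\tr h\gamma_{\Psi_N}^{(1)}\le C$. This makes $(\gamma^{(n)}_{\Psi_N})_N$ precompact in trace norm for each $n$. Indeed, the projection $\Pi=\one(h_1+\dots+h_n\le L)$ has finite rank, and $\gamma=\gamma^{(n)}_{\Psi_N}$ satisfies
\[
\tr|\gamma-\Pi\gamma\Pi|\le2\big(\tr(1-\Pi)\gamma\big)^{1/2}\le2(Cn/L)^{1/2}.
\]
By diagonal extraction and Theorem \ref{theo_deF}, every subsequence has a further subsequence along which \eqref{cv_states} holds for some probability measure $\mu$ on the unit sphere. All limits below are taken along it. Fatou's lemma in an eigenbasis of $h$ gives
\begin{equation}\label{lsc_h}
\liminf\,\tr h\gamma^{(1)}_{\Psi_N}\ge\int\langle u,hu\rangle\,d\mu(u).
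\end{equation}
In particular, $\mu$ is concentrated on the form domain of $h$.

\subsubsection*{Lower bound on the interaction}
Fix $\eta>0$ and let $G_N$ be the event $\{\delta_N\|\rho\|_{H^\beta}^2\le\eta\}$. We use the first inequality of \eqref{D_prop} outside $G_N$ and the second one on $G_N$:
\[
\E D_N(\rho)\ge\E\big[\one_{G_N}D_\infty(\rho)\big]-\eta=\int_{\R^3}m(k)\,\E\big[\one_{G_N}|\widehat\rho(k)|^2\big]dk-\eta .
\]
Markov's inequality and the first bound in \eqref{key_bis} give $\mathbb P(G_N^c)\le C\sqrt{\delta_N/\eta}\to0$. Using $|\widehat\rho|\le1$, the second bound in \eqref{key_bis}, and \eqref{cv_states}, we obtain for every $k$
\[
\E\big[\one_{G_N}|\widehat\rho(k)|^2\big]=\widehat g(k)+o(1)=\tr\big(e^{-2\pi ik\cdot(x_1-x_2)}\gamma^{(2)}_{\Psi_N}\big)+o(1)\longrightarrow\int\big|\widehat{|u|^2}(k)\big|^2d\mu(u).
\]
Since $m\ge0$, we may apply Fatou's lemma in $k$ and then Tonelli's theorem. As $\eta$ is arbitrary,
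\begin{equation}\label{lsc_D}
\liminf\,\E D_N(\rho)\ge\int D_\infty(|u|^2)\,d\mu(u).
\end{equation}

\subsubsection*{Conclusion}
Inserting \eqref{lsc_h} and \eqref{lsc_D} in \eqref{lower} and recalling \eqref{upper}, we find
\[
e_{GP}(a,b)\ge\limsup e_N\ge\liminf e_N\ge\int\EGP(u)\,d\mu(u)\ge e_{GP}(a,b)\ge0 .
\]
So $e_N\to e_{GP}(a,b)$ along the extracted subsequence, and $\mu$-almost every $u$ is a minimizer. We started from an arbitrary subsequence, hence the whole sequence $(e_N)$ converges. If the minimizer is unique up to a phase, the right side of \eqref{cv_states} does not depend on the subsequence, and the density matrices converge as well. This proves Theorems \ref{theo_energy} and \ref{theo_states}.\qed

\begin{rem}[No magnetic field]\label{rem_A0}
When $A=0$, Theorem \ref{theo_energy} follows from \eqref{lower} without compactness. Indeed, $\E\rho$ is the density of $X_1$, so Step 1 and the convexity of $f\mapsto\|\nabla\sqrt f\|_{L^2}^2$ give $\E\langle\sqrt\rho,h\sqrt\rho\rangle\le\tr h\gamma_\Psi^{(1)}$. Let $e_{H,N}$ be the infimum of $\langle u,hu\rangle+\frac12D_N(|u|^2)$ over normalized $u$. Applying \eqref{lower} and \eqref{stability} to a ground state, we get
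\[
e_{H,N}\ge e_N\ge e_{H,N}-CN^{-\kappa}.
\]
Since $D_N$ and $D_\infty$ are non-negative, both $e_{H,N}$ and $e_{GP}(a,b)$ may be computed on a fixed set $\{\langle u,hu\rangle\le C\}$. Lemmas \ref{lem_D} and \ref{lem_Sob} then give $|e_{H,N}-e_{GP}(a,b)|\le C\delta_N$.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lem_K}}\label{app}

The computation is classical, see \cite[Chapter 4]{Duo01}. For $e\in\Sp$ let $\ell_e(\omega)=-\log|e\cdot\omega|$. These functions are rotations of a single element of $L^2(\Sp)$, so $e\mapsto\ell_e$ is continuous into $L^2(\Sp)$ and has constant norm. Thus $\widehat K(e)=\int\Omega\,\ell_e$ is continuous. It is even, and it has mean zero because $\int_{\Sp}\ell_e(\omega)\,de$ does not depend on $\omega$.

For $k\ne0$ and $e=k/|k|$, define
\[
F(k)=\int_{\Sp}\Omega(\omega)\int_{|e\cdot\omega|}^1\frac{\cos(2\pi|k|t)}t\,dt\,d\omega .
\]
The inner integral is at most $\ell_e(\omega)$ in absolute value, so $F$ is bounded. The inequality $1-\cos x\le x^2/2$ gives $|F(k)-\widehat K(k)|\le\pi^2\|\Omega\|_{L^1}|k|^2$. By the Riemann--Lebesgue lemma and dominated convergence, $F(Lk)\to0$ as $L\to\infty$.

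Since $\Omega$ is even and has mean zero, the Fourier transform of $\one_{\varepsilon<|x|<L}K$ is
\[
\int_{\Sp}\Omega(\omega)\int_\varepsilon^L\frac{\cos(2\pi|k|\,|e\cdot\omega|\,t)-\cos(2\pi|k|t)}t\,dt\,d\omega=F(\varepsilon k)-F(Lk).
\]
To see the equality, put $\alpha=|e\cdot\omega|$ and $c(t)=\cos(2\pi|k|t)/t$. The inner integral is then $\int_{\alpha\varepsilon}^{\alpha L}c-\int_\varepsilon^Lc=\int_{\alpha\varepsilon}^\varepsilon c-\int_{\alpha L}^Lc$. Finally, $\one_{\varepsilon<|x|<L}K$ converges to $\one_{|x|>\varepsilon}K$ in $L^2$ as $L\to\infty$, so the latter has Fourier transform $F(\varepsilon k)$.\qed

\end{document}
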